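\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dS}{\,d\Sigma}
\newcommand{\M}{{\cal M}_{N}}
\newcommand{\Hil}{{\cal H}}

\title{\bf The spectrum of attracting Chern--Simons vortices on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The K\"ahler quantisation of Manton's Chern--Simons vortices on a sphere is studied away from critical coupling, where the potential splits the single degenerate level of the self-dual theory. For any number $N$ of vortices with attractive coupling, we prove that the ground states are exactly the multiplet of maximal spin, once the Chern--Simons level exceeds a threshold depending on $N$ alone. This holds with a gap for every admissible radius, from the dissolving limit to arbitrarily large spheres. The low-lying multiplets are determined in the semiclassical regime, with an error uniform in the radius. They are those of $N-1$ oscillators, whose frequencies are given by manifestly positive integrals. In the dissolving limit the hamiltonian is found in closed form, and repelling vortices are shown to have ground states dual to Laughlin states.
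\end{abstract}

\section{Introduction}

Vortices in nonrelativistic Chern--Simons theories obey equations of first order in time, so that their positions are coordinates on a phase space. A model of this kind was proposed by Manton \cite{Man}. Near the critical value $\lambda=1$ of its Higgs coupling, the slow dynamics reduces to a hamiltonian flow on the moduli space $\M$ of $N$ Bogomol'ny\u\i\ vortices \cite{Man,RS,DS}. The symplectic form is K\"ahler, and the hamiltonian is the Ginzburg--Landau energy restricted to $\M$. Neither is known explicitly.

Rom\~ao \cite{Rom} quantised this system on a sphere. He found the dimension of the Hilbert space and its $SO(3)$ content, for which the cohomology class of the symplectic form is enough. At $\lambda=1$ all the states have the same energy, and the splitting of this level for $\lambda\ne1$ was left open. The Hilbert spaces have since been described on surfaces of any genus \cite{ER,DG,Wal}, and related to quantum Hall fluids \cite{TT}. The energy levels are harder to reach, because they depend on the actual metric and potential. Recently, the analogous problem for Laughlin quasi-holes was treated numerically, for a few particles \cite{LNWK}.

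Our aim is to solve the low-energy problem of \cite{Rom} for $\lambda<1$, for any $N$ and at large Chern--Simons level. We identify the ground states exactly, show that they are separated by a gap, and determine the spins, multiplicities and energies of the excitations. To our knowledge, these are the first such results for the quantised model. There is a general theory of the lowest eigenvalues of Toeplitz operators on a fixed compact phase space \cite{Del}, but it needs the minima of the symbol as input. It also does not cover the two limits that we include. For large radius the volume of $\M$ diverges, while near the smallest radius the system need not be semiclassical, however large the level.

Some classical information is needed on the way. On the plane, symmetric vortices with $\lambda<1$ are known to be linearly stable \cite{GS}, and the quadratic part of their interaction energy has been computed numerically for $N=2,3$ \cite{SW}. We need global and uniform statements on the moduli space. For these we adapt the level-set method of Talenti \cite{Tal}, which has been applied to coherent states in \cite{NT,Fra}. Rearrangements have also been used to show that the planar one-vortex minimises the full energy \cite{Mur}.

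The paper is arranged as follows. Section 2 sets up the quantum hamiltonian and states the results. In section 3 we locate the minima of the potential, and in section 4 we compute the frequencies of oscillation about them. Section 5 extends the local estimates over the moduli space. The quantum levels are obtained in section 6. In section 7 we treat the dissolving limit and complete the identification of the ground states. We close with a discussion of what remains open.

\section{The reduced system and its quantum hamiltonian}

Let $\Sigma$ be a round sphere of radius $R$, with area element $d\Sigma$ and laplacian $\Delta\le0$. Averages over $\Sigma$ are written $\langle\cdot\rangle$. We fix $N\ge2$ and write the Chern--Simons level of \cite{Rom} as $\kappa=-k$, with $k$ a positive integer. A radius is admissible if $R^{2}>N$ and $kR^{2}\in\mathbb Z$. Set
\begin{equation}
\tau=1-\frac{N}{R^{2}},\qquad n=k\tau,\qquad \ell=nR^{2}=k(R^{2}-N).
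\end{equation}
Throughout, $c$ and $C$ are positive constants depending on $N$ only. The same holds for the constants in $O$ symbols, unless we say otherwise.

Let $z$ be the stereographic coordinate and $x=2Rz$, so that $d\Sigma=(1+|z|^{2})^{-2}d^{2}x$. A point of $\M=\mathbb{CP}^{N}$ is a nonzero polynomial $p$ of degree at most $N$, up to scale, and its zeros $x_{r}$ on $\Sigma$ are the vortex cores. By Bradlow's theorem \cite{Bra}, it determines a unique solution $h=\log|\phi|^{2}$ of
\begin{equation}\label{taubes}
\Delta h=e^{h}-1+4\pi\sum_{r=1}^{N}\delta_{x_{r}} .
\end{equation}
The maximum principle gives $e^{h}<1$, and integration gives $\int(1-e^{h})\dS=4\pi N$. Thus $\rho=e^{h}/\tau$ has average 1. With $|p|_{\Sigma}^{2}=|p|^{2}(1+|z|^{2})^{-N}$, equation (\ref{taubes}) is equivalent to
\begin{equation}\label{mf}
\rho=\frac{|p|_{\Sigma}^{2}e^{\tau w}}{\langle|p|_{\Sigma}^{2}e^{\tau w}\rangle},\qquad
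\Delta w=\rho-1,\qquad\langle w\rangle=0 .
\end{equation}
This form is meaningful at $\tau=0$ as well. Its linearisation $\eta\mapsto\Delta\eta-\tau\rho(\eta-\langle\rho\eta\rangle)$ is negative definite on functions of zero average. By the implicit function theorem, $w$ is therefore smooth in $(p,R)$ for all $R^{2}\ge N$. Uniform estimates for $0\le\tau\le\frac12$ will follow from this by compactness. For $\tau\ge\frac12$, that is $R^{2}\ge2N$, we shall argue directly.

As on the plane \cite{CM}, the action of the vortex equation is a K\"ahler potential. Put
\begin{equation}
K(p)=R^{2}\log\langle|p|_{\Sigma}^{2}e^{\tau w}\rangle+\frac{\tau}{8\pi}\int|\nabla w|^{2}\dS .
\end{equation}
This expression is stationary in $w$ by (\ref{mf}). So if $\partial$ is the derivative along a holomorphic family of polynomials,
\begin{equation}\label{dK}
\partial K=\frac1{4\pi}\int\rho\,\frac{\partial p}{p}\dS,\qquad
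\partial\bar\partial K=\frac1{4\pi}\int\left(\rho|v|^{2}+\tau|\nabla\partial w|^{2}\right)d\Sigma ,
\end{equation}
where $v=\partial\log\rho$. The second formula follows from the first, using $v=\partial p/p+\tau\partial w+{\rm const}$, $\langle\rho v\rangle=0$ and $\Delta\partial w=\rho v$. It shows that $i\partial\bar\partial K>0$ on $\M$ for every $\tau\ge0$.

To compare with \cite{Rom}, take $p=\prod_{r}(z-z_{r})$ and insert $\rho=1+\Delta w$ in (\ref{dK}). This gives $\partial K/\partial z_{r}=R^{2}\bar z_{r}/(1+|z_{r}|^{2})+\partial_{z}w(z_{r})$, and hence
\[
\tau\frac{\partial K}{\partial z_{r}}=\frac{R^{2}\bar z_{r}}{1+|z_{r}|^{2}}+\frac{\tilde b_{r}}2,\qquad
\tilde b_{r}=2\,\partial_{z}\Big(h-\sum_{s}\log|z-z_{s}|^{2}\Big)\Big|_{z=z_{r}} .
\]
The symplectic potential of \cite[section 4]{Rom} is therefore $\frac{i\kappa\tau}2(\partial K-\bar\partial K)$, and the symplectic form is $\omega=in\,\partial\bar\partial K$. The Hilbert space $\Hil$ constructed there consists of the homogeneous polynomials $\Psi$ of degree $\ell$ in the coefficients of $p$, with
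\begin{equation}
(\Psi,\Psi')=\int_{\M}\bar\Psi\,\Psi'\,e^{-nK}d\nu .
\end{equation}
Here $d\nu$ is the volume form of $i\partial\bar\partial K$. It is $n$, rather than $k$, which plays the part of $1/\hbar$.

The reduced potential is $V=N\pi+\frac{\lambda-1}8\int(1-e^{h})^{2}d\Sigma$, or
\begin{equation}\label{V}
V=N\pi+\frac\pi2(\lambda-1)\left(\frac{N^{2}}{R^{2}}+\tau^{2}U\right),\qquad
U=\frac1{4\pi}\int(\rho-1)^{2}\dS .
\end{equation}
Degenerate perturbation theory, as suggested in \cite{Rom}, takes the hamiltonian to be the compression of $V$ to $\Hil$. This is the Toeplitz operator $T_{V}$, defined by $(\Psi,T_{V}\Psi')=(\Psi,V\Psi')$. Let a subscript $0$ refer to $N$ coincident vortices. Then
\begin{equation}
T_{V}=V_{0}+\varepsilon D,\qquad D=n\,(U_{0}-T_{U}),\qquad\varepsilon=\frac{\pi(1-\lambda)\tau}{2k},
\end{equation}
and $\varepsilon>0$ for $\lambda<1$. The operator $D$ commutes with rotations, so its eigenvectors can be grouped in irreducible multiplets. We say that a multiplet of spin $\frac12N\ell-m$ has \emph{defect} $m$. There is exactly one with defect $0$. It is spanned by the wavefunctions $p(\xi)^{\ell}$ with $\xi\in\mathbb C$, which are $\prod_{r}(z_{r}-\xi)^{\ell}$ up to sign in the frame of \cite{Rom}.

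We shall prove the following three statements.
\begin{itemize}
\item[\bf(A)] \emph{There is a $k_{0}$, depending only on $N$, such that for all $k\ge k_{0}$ and all admissible $R$ the lowest eigenspace of $D$ is the multiplet of defect $0$. Every other eigenvalue lies at least $c$ above it. Hence for $\lambda<1$ the ground level has spin $\frac12N\ell$, degeneracy $N\ell+1$, and a gap of at least $c\,\varepsilon$.}
\item[\bf(B)] \emph{Fix $m\ge0$ and let $n$ be large, depending only on $N$ and $m$. The multiplets of defect $m$ can be labelled by the integers $\alpha_{2},\dots,\alpha_{N}\ge0$ with $\sum_{j}j\alpha_{j}=m$, so that their energies are}
\begin{equation}\label{levels}
E_{\alpha}=V_{0}+\varepsilon\Big(\sum_{j=2}^{N}(\alpha_{j}+1)\,\Omega_{j}+O(n^{-1/2})\Big).
\end{equation}
\emph{The error constant depends only on $N$ and $m$. The frequencies $\Omega_{j}$ are given by (\ref{Omega}) below, and $c\le\Omega_{j}\le C$ for all $R$.}
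\item[\bf(C)] \emph{There are $m_{0}$ and $n_{0}$, depending only on $N$, such that for $n\ge n_{0}$ every eigenvalue of $D$ with defect $m\ge m_{0}$ is at least $c\min(m,n)$.}
\end{itemize}
Statement (C) guarantees that (B) accounts for all the low-lying states.

\section{The classical ground state}

We first show that coincident vortices maximise $U$. Let $\rho^{*}(A)$, for $0\le A\le4\pi R^{2}$, be the decreasing rearrangement of $\rho$, and let $\Phi(A)=\int_{0}^{A}\rho^{*}$. The function $\rho$ is real analytic and not constant. So its level sets have zero area, it has finitely many critical values, and $\rho^{*}$ is continuous and piecewise $C^{1}$.

Consider a regular level curve of $\rho$ bounding a superlevel set of area $A$. Since $\Delta\log\rho=\tau\rho-1$ away from the cores,
\[
\oint|\nabla\log\rho|=A-\tau\Phi(A),\qquad
\oint\frac1{|\nabla\log\rho|}=-\frac1{(\log\rho^{*})'(A)} .
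\]
By the Cauchy--Schwarz inequality, the product of these integrals is at least the squared length of the curve. By the isoperimetric inequality on $\Sigma$, this is at least $A(4\pi-A/R^{2})$. Therefore
\begin{equation}\label{tal}
-(\log\rho^{*})'\le\frac{A-\tau\Phi}{A(4\pi-A/R^{2})}.
\end{equation}
For $\rho_{0}$ this is an equality. Indeed, $\log\rho_{0}$ is radial and strictly superharmonic away from the core, so it increases with the distance from the core.

We claim that $\Phi\le\Phi_{0}$. The difference $\Phi-\Phi_{0}$ vanishes at both ends of the interval. Suppose that it has a positive maximum at $A_{1}$, so that $\rho^{*}(A_{1})=\rho_{0}^{*}(A_{1})$, and let $A_{2}$ be its next zero. On $(A_{1},A_{2})$, (\ref{tal}) gives
\[
\Big(\log\frac{\rho^{*}}{\rho_{0}^{*}}\Big)'\ge\frac{\tau(\Phi-\Phi_{0})}{A(4\pi-A/R^{2})}\ge0 .
\]
Thus $\rho^{*}\ge\rho_{0}^{*}$ there, and $\Phi-\Phi_{0}$ cannot decrease to zero. This contradiction proves the claim.

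Now $\int(\rho-s)_{+}d\Sigma=\max_{A}(\Phi(A)-sA)$, and $\rho$ and $\rho_{0}$ have the same average. It follows that
\begin{equation}\label{major}
U_{0}-U=\frac1{2\pi}\int_{0}^{\infty}\left[\int(s-\rho_{0})_{+}\dS-\int(s-\rho)_{+}\dS\right]ds,
\end{equation}
where the bracket is nonnegative for every $s$. In particular $0\le U\le U_{0}$, and $U_{0}\le C$ because $\int(1-e^{h})^{2}d\Sigma\le4\pi N$. At $\tau=0$, the positivity of the bracket is the Lieb--Solovej inequality for spin coherent states \cite{LS}.

To make (\ref{major}) quantitative, let $d_{r}$ be the chordal distance from the $r$th core, and $d$ the distance from the core of $\rho_{0}$. We shall use the bounds
\begin{equation}\label{barrier}
\rho\ge c\prod_{r}\min(1,d_{r})^{2},\qquad\rho_{0}\le C\,d^{2N}.
\end{equation}
For $\tau\le\frac12$ they follow from (\ref{mf}) by compactness. For $R^{2}\ge2N$, put $\beta=8N$ and compute, away from the core,
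\[
-\Delta\log\frac{d_{r}^{2}}{\beta+d_{r}^{2}}=\frac{\beta(4+\beta/R^{2})}{(\beta+d_{r}^{2})^{2}}\le\frac1N\,\frac{\beta}{\beta+d_{r}^{2}} .
\]
The sum over $r$ is at most $1-\prod_{r}d_{r}^{2}/(\beta+d_{r}^{2})$. So the logarithm of this product is a subsolution of (\ref{taubes}), and the maximum principle gives the first bound. For the second, $h_{0}-N\log d^{2}+d^{2}$ is subharmonic on $d\le1$ and at most 1 on the boundary, while $e^{h_{0}}<1$ everywhere.

Suppose that two cores are at least $\delta$ apart. At each point of $\Sigma$ some $d_{r}$ is then at least $\delta/2$. By (\ref{barrier}), for $s$ small in terms of $N$ and $\delta$,
\[
\int(s-\rho)_{+}\dS\le C_{\delta}\,s^{1+1/(N-1)},\qquad\int(s-\rho_{0})_{+}\dS\ge c\,s^{1+1/N}.
\]
The second quantity dominates as $s\to0$, and (\ref{major}) yields
\begin{equation}\label{far}
U_{0}-U\ge c_{\delta}>0,
\end{equation}
with $c_{\delta}$ independent of $R$.

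\section{Small oscillations of coincident vortices}

We now work in the affine chart
\[
p_{a}=x^{N}+a_{1}x^{N-1}+\cdots+a_{N},\qquad a\in\mathbb C^{N},
\]
and subtract a constant from $K$ so that it vanishes at $a=0$. Let $B_{r}=\{|a|\le r\}$. We normalise $d\nu=\det(\partial_{i}\bar\partial_{j}K)\,d^{2N}a$.

\subsection{Dependence on the moduli}

The derivatives of $K$ and $U$ up to third order are bounded on some ball $B_{r_{0}}$, with radius and bounds independent of $R$. Only the case $\tau\ge\frac12$ needs proof.

Take $r_{0}$ so small that the cores lie in $|x|\le\frac12$. Let $\chi$ be a fixed radial cutoff, equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$. Write $f_{a}=\log|p_{a}/p_{0}|^{2}$ and $h=h_{0}+\chi f_{a}+u$. Then (\ref{taubes}) becomes
\[
\Delta u=(e^{h_{0}}+X_{a})e^{u}-e^{h_{0}}-Y_{a},
\]
where $X_{a}=e^{h_{0}}(e^{\chi f_{a}}-1)$ and $Y_{a}=2\nabla\chi\cdot\nabla f_{a}+f_{a}\Delta\chi$. Both functions are supported in $|x|\le2$ and vanish at $a=0$. By (\ref{barrier}), they are smooth in $a$ with uniformly bounded derivatives.

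By (\ref{barrier}) and the Poincar\'e inequality on a unit disc, $-\Delta+e^{h_{0}}\ge c$. Hence this operator has a uniformly bounded inverse $L^{2}(\Sigma)\to H^{2}(\Sigma)$. The embedding $H^{2}\subset L^{\infty}$ is uniform too. The implicit function theorem now gives $u\in H^{2}$, smooth in $a$ on a fixed ball and with uniform bounds. Since $\|1-e^{h_{0}}\|_{L^{2}}^{2}\le4\pi N$, the claim for $U$ follows from (\ref{V}).

For $K$, put $F=x^{N-j}/p_{a}$. This function is holomorphic for $|x|>\frac12$ and vanishes at infinity, so $\int(1-\chi)F\dS=0$. Using $e^{h}=1+\Delta h$ away from the cores, (\ref{dK}) gives
\[
4\pi\tau\,\frac{\partial K}{\partial a_{j}}=\int\chi\,e^{h}F\dS+\int h\,\Delta\big((1-\chi)F\big)\dS .
\]
Both integrands are supported in $|x|\le2$, and are uniformly smooth in $a$. This proves the claim.

Rotations about the polar axis act by $a_{j}\mapsto e^{ij\theta}a_{j}$ and preserve $K$ and $U$. As in \cite{SW}, this forces the expansions
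\begin{equation}\label{taylor}
K=\sum_{j=1}^{N}G_{j}|a_{j}|^{2}+O(|a|^{3}),\qquad
U_{0}-U=\sum_{j=1}^{N}I_{j}|a_{j}|^{2}+O(|a|^{3}).
\end{equation}
We define $\Omega_{j}=I_{j}/G_{j}$.

\subsection{The frequencies}

Put $x=e^{t+i\theta}$, so that $d\Sigma=Q\,dt\,d\theta$ with $Q^{-1/2}=e^{-t}+e^{t}/4R^{2}$. Primes denote $t$-derivatives. The function $\sigma=(\log\rho_{0})'$ satisfies $\sigma'=Q(\tau\rho_{0}-1)<0$, and it decreases from $2N$ to $0$.

At $a=0$, symmetry gives $\partial_{j}\log\rho=v_{j}(t)e^{-ij\theta}$, where $v_{j}$ is the unique solution of
\begin{equation}\label{vj}
v_{j}''=(j^{2}+\tau Q\rho_{0})v_{j},\qquad v_{j}=e^{-jt}+O(1)\ \ (t\to-\infty),\qquad v_{j}\to0\ \ (t\to\infty).
\end{equation}
Differentiating the first formula in (\ref{dK}), and using the second, we obtain
\begin{equation}\label{Gj}
G_{j}=\frac12\int Q\rho_{0}v_{j}e^{-jt}dt\ \ge\ \frac12\int Q\rho_{0}v_{j}^{2}\,dt .
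\end{equation}

The second variation of $U$ involves the smooth function $\zeta=\partial_{j}\bar\partial_{j}\log\rho$. By (\ref{mf}), it obeys
\[
\Delta\zeta=\tau\rho_{0}(v_{j}^{2}+\zeta),\qquad\langle\rho_{0}(v_{j}^{2}+\zeta)\rangle=0,
\]
and $I_{j}=-\frac1{2\pi}\int\rho_{0}^{2}(2v_{j}^{2}+\zeta)\dS$. To eliminate $\zeta$, we introduce a smooth radial function $g$ by
\begin{equation}\label{g}
\Delta g=\rho_{0}(\Gamma-\rho_{0}),\qquad\Gamma=\langle\rho_{0}^{2}\rangle+\tau g .
\end{equation}
This is solvable for $\tau>0$ because $-\Delta+\tau\rho_{0}$ is invertible, and for $\tau=0$ because the source has zero average. Multiplying by $\zeta$ and integrating by parts gives $\langle\rho_{0}^{2}\zeta\rangle=-\langle\rho_{0}\Gamma v_{j}^{2}\rangle$. Hence
\begin{equation}\label{Ij}
I_{j}=\int Q\rho_{0}(\Gamma-2\rho_{0})v_{j}^{2}\,dt .
\end{equation}
The integrand changes sign, and we shall rewrite it so that it does not.

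First, $g'>0$ everywhere. By (\ref{g}) we have $\big(g''/Q\rho_{0}\big)'=\tau g'-\rho_{0}'$, and $g'\to0$ as $t\to\pm\infty$. If $g'$ were not positive, it would attain a nonpositive minimum. At that point the left-hand side would be nonnegative and the right-hand side negative. So $y=g'/\sigma$ is positive.

Next, $Q^{-1/2}$ equals its own second derivative. It follows that if $\varphi''=Q\psi$, then $Z=Q^{-1/2}\varphi'$ satisfies $Z''-Z=Q^{1/2}\psi'$. Applying this to $\varphi=\log\rho_{0}$ and to $\varphi=g$, and writing $S=Q^{-1/2}\sigma$, we find
\[
S''=(1+\tau Q\rho_{0})S,\qquad(S^{2}y')'=Q\rho_{0}(\Gamma-2\rho_{0})S^{2}.
\]
Thus $v_{1}=S/2N$. Moreover, $f=v_{j}/S$ satisfies $(S^{2}f')'=(j^{2}-1)S^{2}f$, by (\ref{vj}). Two integrations by parts in (\ref{Ij}) give
\[
I_{j}=\int f^{2}(S^{2}y')'\,dt=\int y\,\big(S^{2}(f^{2})'\big)'dt=2\int y\,S^{2}\big(f'^{2}+(j^{2}-1)f^{2}\big)\,dt .
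\]
The boundary term is $y'v_{j}^{2}-2yv_{j}(v_{j}'-v_{j}S'/S)$. As $t\to-\infty$, both $y$ and $y'$ are $O(e^{(2N+2)t})$, so it is $O(e^{(2N+2-2j)t})$ and vanishes for $j\le N$. As $t\to\infty$, it vanishes because $y$, $y'$ and $S'/S$ are bounded, while $v_{j}$ and $v_{j}'$ tend to zero. We conclude that
\begin{equation}\label{Omega}
\Omega_{j}=\frac{\displaystyle4\int y\left[(v_{j}'-v_{j}S'/S)^{2}+(j^{2}-1)v_{j}^{2}\right]dt}{\displaystyle\int Q\rho_{0}v_{j}e^{-jt}\,dt}.
\end{equation}
So $\Omega_{1}=0$, as rotational symmetry requires, and $\Omega_{j}>0$ for $2\le j\le N$. At $\tau=0$ we have $\rho_{0}=(N+1)|z|^{2N}(1+|z|^{2})^{-N}$ and $v_{j}=e^{-jt}$. Then (\ref{Gj}) and (\ref{Ij}) are beta integrals, and
\begin{equation}\label{Omega0}
\Omega_{j}=2\Gamma_{0}\left(1-2\binom Nj\Big/\binom{2N}j\right),\qquad\Gamma_{0}=\frac{(N+1)^{2}}{2N+1}.
\end{equation}

It remains to check that
\begin{equation}\label{unif}
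c\le G_{j}\le C\quad(j\ge1),\qquad c\le I_{j}\le C\quad(j\ge2).
\end{equation}
The upper bounds were proved in section 4.1, and for $\tau\le\frac12$ the lower bounds follow by compactness. Let $\tau\ge\frac12$. Section 4.1 gives $|v_{j}-e^{-jt}|\le C$ for $|x|\le1$, so (\ref{barrier}) and (\ref{Gj}) imply $G_{j}\ge c$.

By (\ref{g}) we have $(-\Delta+\tau\rho_{0})\Gamma=\tau\rho_{0}^{2}$. Hence $\Gamma\ge0$, and so $(-\Delta+1)\Gamma\ge\tau\rho_{0}^{2}$. Comparison with the Dirichlet problem on $|x|\le2$, together with (\ref{barrier}), gives $\Gamma\ge c$ on $|x|\le1$. On a smaller fixed disc we then have $\Gamma-\rho_{0}\ge c$, and therefore
\[
2Ny\ge g'=\int_{-\infty}^{t}Q\rho_{0}(\Gamma-\rho_{0})\,dt\ge c\,|x|^{2N+2}.
\]
The term $(j^{2}-1)yv_{j}^{2}$ in the formula for $I_{j}$ now gives $I_{j}\ge c$.

\section{Estimates on the whole moduli space}

In view of (\ref{taylor}) and (\ref{unif}), we may shrink $r_{0}$, independently of $R$, so that three things hold on $B_{r_{0}}$. We have $c|a|^{2}\le K\le C|a|^{2}$; the measure $d\nu$ is comparable to $d^{2N}a$; and $U_{0}-U\ge c|a|^{2}$ whenever $a_{1}=0$.

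Let ${\cal T}_{r}$ be the union of all rotations of $B_{r}$. We claim that, for $r\le r_{0}$,
\begin{equation}\label{tube}
U_{0}-U\ge c\,r^{2}\qquad\mbox{outside }{\cal T}_{r}.
\end{equation}
Given a configuration, rotate it so as to minimise $\sum_{s}\log(1+|z_{s}|^{2})$. Under the infinitesimal rotation $\delta z=\xi+\bar\xi z^{2}$, this sum changes by $2\,{\rm Re}(\bar\xi\sum_{s}z_{s})$. So $a_{1}=0$ at the minimum. If the configuration has small diameter $\delta$, comparison with the position in which one core is at the pole shows that $|x_{s}|\le C\delta$ for all $s$. Thus there is a fixed $\delta$ such that either the diameter is at least $\delta$, or the rotated configuration lies in $B_{r_{0}}$ and has $a_{1}=0$. In the first case (\ref{far}) applies. In the second, $|a|>r$ outside ${\cal T}_{r}$, and (\ref{tube}) follows.

We also need to control the tails of the measure, through
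\begin{equation}\label{tails}
K\ge c\log(1+|a|^{2})\quad\mbox{on }\mathbb C^{N},\qquad\nu(B_{T})\le C\,T^{2N}\quad\mbox{for }T\ge1 .
\end{equation}
For $b\in\mathbb C$ write $b\cdot a=(ba_{1},b^{2}a_{2},\dots,b^{N}a_{N})$. The function $K(e^{s}\cdot a)$ is subharmonic in $s\in\mathbb C$ and independent of ${\rm Im}\,s$, so it is convex in real $s$. If $|a|=r_{0}$ and $r_{0}$ is small enough, (\ref{taylor}) shows that its value and slope at $s=0$ are at least $c$. Hence $K(e^{s}\cdot a)\ge c(1+s)$ for $s\ge0$. Since $|e^{s}\cdot a|\le e^{Ns}r_{0}$, this proves the first bound.

For $\tau\le\frac12$ the total volume is bounded, and the second bound is trivial. For $\tau\ge\frac12$, (\ref{dK}) gives
\[
4\pi\tau\,\frac{\partial K}{\partial x_{r}}=\int\frac{d\Sigma}{x_{r}-x}-\int\frac{(1-e^{h})\dS}{x_{r}-x}.
\]
The first integral is the area of $\{|x|<|x_{r}|\}$ divided by $x_{r}$, so its modulus is at most $\pi|x_{r}|$. The second is at most $2\pi+4\pi N$ in modulus, as one sees by splitting it at $|x-x_{r}|=1$. Since $|x_{r}|\le1+|a|$, moving the cores out from the origin along straight lines gives $K\le C(1+|a|)^{2}$. Now recall the Chern--Levine--Nirenberg inequality \cite{CLN}: a smooth plurisubharmonic function with values in $[0,M]$ on $B_{2T}$ has Monge--Amp\`ere mass at most $CM^{N}$ on $B_{T}$. This completes the proof of (\ref{tails}).

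\section{Quantum energy levels}

In our chart, $\Hil$ consists of the polynomials in $a$ of degree at most $\ell$. Let $P_{m}\subset\Hil$ be the subspace on which $\Psi(b\cdot a)=b^{m}\Psi(a)$. These are the eigenspaces of the polar angular momentum \cite[section 8]{Rom}, and $D$ preserves them. A multiplet of defect $m$ has one basis vector in each of $P_{m},P_{m+1},\dots,P_{N\ell-m}$.

\subsection{Multiplets of small defect}

Here $m$ is fixed, and constants may depend on it. For large $n$ we have $\ell\ge Nn\ge m$, so $P_{m}$ has the basis
\[
e_{\alpha}=\prod_{j=1}^{N}\frac{(nG_{j})^{\alpha_{j}/2}}{\sqrt{\alpha_{j}!}}\,a_{j}^{\alpha_{j}},\qquad\sum_{j=1}^{N}j\alpha_{j}=m .
\]
Consider the integrals defining $(e_{\alpha},e_{\alpha'})$ and $(e_{\alpha},De_{\alpha'})$. By (\ref{tails}) and $0\le U_{0}-U\le C$, the region outside $B_{r_{0}}$ contributes $O(e^{-cn})$ to each. Inside $B_{r_{0}}$ we use (\ref{taylor}), together with
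\[
\left|e^{-nK}-e^{-n\sum G_{j}|a_{j}|^{2}}\right|\le Cn|a|^{3}e^{-cn|a|^{2}},\qquad
d\nu=\big(1+O(|a|)\big)\prod_{j}G_{j}\,d^{2}a_{j}.
\]
After rescaling $a$ by $n^{-1/2}$ the leading integrals are gaussian, and we obtain
\begin{align*}
(n/\pi)^{N}(e_{\alpha},e_{\alpha'})&=\delta_{\alpha\alpha'}+O(n^{-1/2}),\\
(n/\pi)^{N}(e_{\alpha},De_{\alpha'})&=\delta_{\alpha\alpha'}\sum_{j=1}^{N}(\alpha_{j}+1)\Omega_{j}+O(n^{-1/2}).
\end{align*}
These matrices have a fixed size. By the min-max principle, the ordered eigenvalues of $D$ on $P_{m}$ lie within $O(n^{-1/2})$ of the ordered list of the numbers $\sum_{j}(\alpha_{j}+1)\Omega_{j}$.

The spectrum on $P_{m}$ consists of the spectrum on $P_{m-1}$, together with one eigenvalue for each multiplet of defect $m$. Since $\Omega_{1}=0$, the approximating list splits in the same way. Its entries with $\alpha_{1}\ge1$ reproduce the list for $m-1$, and those with $\alpha_{1}=0$ remain. For two ordered lists of equal length, the sum of the distances between corresponding entries equals the $L^{1}$ distance between their counting functions. Subtracting the counting functions for $m-1$ from those for $m$ therefore proves (\ref{levels}). With (\ref{unif}), this establishes (B).

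\subsection{Multiplets of large defect}

Constants are now independent of $m$ again. We show that a multiplet of large defect cannot concentrate near the coincident configurations.

Let $\Psi\in P_{m}$ have unit norm, and let $r\le2^{-N}r_{0}$. Since $K\ge0$ and $2\cdot B_{r}\subset B_{2^{N}r}$, homogeneity gives
\begin{equation}\label{scale}
\int_{B_{r}}|\Psi|^{2}e^{-nK}d\nu\le C\int_{B_{r}}|\Psi|^{2}d^{2N}a\le C\,4^{-m}\int_{B_{2^{N}r}}|\Psi|^{2}d^{2N}a\le C\,4^{-m}e^{Cnr^{2}}.
\end{equation}
Take a multiplet of eigenvectors of $D$ with defect $m$ and spin $J$, and choose an orthonormal basis $\Psi_{i}\in P_{m+i}$, $0\le i\le2J$. Then
\[
\Theta=\frac1{2J+1}\sum_{i}|\Psi_{i}|^{2}e^{-nK}
\]
is a rotationally invariant probability density on $\M$, and the eigenvalue is $n\int(U_{0}-U)\Theta\,d\nu$. Summing (\ref{scale}) over $i$ gives
\begin{equation}\label{ball}
\int_{B_{r}}\Theta\,d\nu\le\frac{C\,4^{-m}e^{Cnr^{2}}}{2J+1}.
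\end{equation}

To pass from $B_{r}$ to ${\cal T}_{r}$, consider the rotations $x\mapsto(x+\xi)/(1-\bar\xi x/4R^{2})$ with $|\xi|\le r$, followed by any rotation about the polar axis. They form a set of Haar measure at least $cr^{2}/R^{2}$. The first factor changes the coefficients of $p_{a}$ by $O(|\xi|)$, uniformly in $R$. So there are fixed $C_{1}$ and $r_{1}$, with $C_{1}r_{1}\le2^{-N}r_{0}$, such that these rotations map $B_{r}$ into $B_{C_{1}r}$ for $r\le r_{1}$. Averaging over the group, and using the invariance of $\Theta$, we obtain
\[
\frac{cr^{2}}{R^{2}}\int_{{\cal T}_{r}}\Theta\,d\nu\le\int_{B_{C_{1}r}}\Theta\,d\nu .
\]
Now $R^{2}=\ell/n$, and $\ell\le N\ell=2J+2m\le(2J+1)(2m+1)$. So (\ref{ball}) implies
\[
\int_{{\cal T}_{r}}\Theta\,d\nu\le\frac{C(2m+1)}{nr^{2}}\,4^{-m}e^{C_{2}nr^{2}}
\]
for a fixed $C_{2}$. Choose $r$ by
\[
nr^{2}=\min\left(\frac{m\log2}{C_{2}},\,nr_{1}^{2}\right).
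\]
If $m\ge m_{0}$ and $n\ge n_{0}$, with $m_{0}$ and $n_{0}$ large, then $nr^{2}\ge1$ and the integral is at most $C(2m+1)2^{-m}\le\frac12$. At least half of the probability thus lies outside ${\cal T}_{r}$. By (\ref{tube}), and since $U\le U_{0}$ everywhere, the eigenvalue is at least $c\,nr^{2}\ge c\min(m,n)$. This proves (C).

Together, (B) and (C) give (A) for large $n$. The eigenvalue of defect 0 is $\sum_{j}\Omega_{j}+O(n^{-1/2})$, so it is bounded by a fixed $C_{3}$. By (C), there is an $m_{1}$ such that all eigenvalues of defect $m\ge m_{1}$ exceed $C_{3}+1$ for large $n$. For the finitely many defects $0<m<m_{1}$, (B) puts every eigenvalue above that of defect 0 by at least $\min_{j\ge2}\Omega_{j}-O(n^{-1/2})$. Hence the conclusion of (A) holds whenever $n\ge n_{1}$, for some $n_{1}$ depending only on $N$.

\section{The dissolving limit}

It remains to consider $n<n_{1}$. For $k\ge2n_{1}$ this means that $\tau<n_{1}/k\le\frac12$ and $\ell<2Nn_{1}$. So only finitely many values of $\ell$ occur, and $\tau\to0$ as $k\to\infty$. For fixed $\ell$ we may define $D$ for every real $R^{2}\ge N$ by setting $n=\ell/R^{2}$. It acts on a fixed vector space, and by section 2 both $D$ and the inner product are continuous in $R$. It is therefore enough to study $\tau=0$.

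At $\tau=0$ we have $e^{-nK}\propto\|p\|^{-2\ell}$, where $\|p\|^{2}=\langle|p|_{\Sigma}^{2}\rangle$. This is the Fubini--Study limit of \cite{BM,GLS}. The polynomials $p$ form the representation $W$ of spin $N/2$. Let $\Pi$ be the projection of $W\otimes W$ onto its component of spin $N$. Multiplication of polynomials is equivariant, so Schur's lemma gives
\[
U+N=N\langle\rho^{2}\rangle=N\Gamma_{0}\,\frac{\|\Pi(p\otimes p)\|^{2}}{\|p\|^{4}},
\]
where the constant is fixed by taking $p=z^{N}$.

Regard $\Hil={\rm Sym}^{\ell}W^{*}$ as the part of degree $\ell$ of the Bargmann space of $W$, with orthonormal coordinates $p_{i}$. After the radial integration, the Toeplitz operator of $\bar p_{i}\bar p_{j}p_{r}p_{s}/\|p\|^{4}$ is $\partial_{i}\partial_{j}\,p_{r}p_{s}$ divided by $(\ell+N+1)(\ell+N+2)$. The partial trace of $\Pi$ is $(2N+1)/(N+1)$ times the identity. Normal ordering therefore yields
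\begin{equation}\label{haldane}
T_{U}=-N+\frac{2N}{(\ell+N+1)(\ell+N+2)}\Big((N+1)(2\ell+N+1)+\Gamma_{0}\sum_{1\le i<j\le\ell}\Pi_{ij}\Big),
\end{equation}
where $\Pi_{ij}$ acts on the $i$th and $j$th factors of the symmetric power. The sum is Haldane's contact interaction \cite{Hal} for $\ell$ bosons in the lowest Landau level of $N$ flux quanta. Note that the particles here are not the vortices: $N$ and $\ell$ have exchanged r\^oles, as in Hermite's reciprocity law.

The largest eigenvalue of $\sum\Pi_{ij}$ is $\binom\ell2$, attained exactly when every $\Pi_{ij}$ acts as the identity. Write $W={\rm Sym}^{N}\mathbb C^{2}$. Then $\Pi_{ij}$ symmetrises the $2N$ spinor indices of two factors, and these permutations together generate the symmetric group on all $N\ell$ indices. So the top eigenspace of $T_{U}$ is exactly the multiplet of spin $\frac12N\ell$. This is the spherical form of the condensation of attractive bosons found in \cite{WGS}.

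That multiplet occurs only once in $\Hil$, so it consists of eigenvectors of $D$ for every $R$. By continuity, it remains the lowest eigenspace of $D$ for small $\tau$, with a gap bounded below over our finitely many values of $\ell$. (For $\ell=1$ there are no other states.) This completes the proof of (A).

The two regimes can be checked against each other. Since $\sum_{j=0}^{N}\binom Nj/\binom{2N}j=(2N+1)/(N+1)$, formula (\ref{Omega0}) gives
\[
\sum_{j}\Omega_{j}=\Gamma_{0}\left(2N+4-\frac{4(2N+1)}{N+1}\right).
\]
This is also the limit, as $\ell\to\infty$, of the lowest eigenvalue of $D$ computed from (\ref{haldane}).

Equation (\ref{haldane}) applies to repelling vortices too. For $\lambda>1$ and $N\ge2\ell-2$, the lowest states at $\tau=0$ form the kernel of $\sum\Pi_{ij}$. Polarise $\Psi$ and evaluate it on $(z+\xi_{1})^{N},\dots,(z+\xi_{\ell})^{N}$. This identifies $\Hil$ with the symmetric polynomials of degree at most $N$ in each $\xi_{i}$. The image of $\Pi$ is spanned by the tensor squares of the $(z+\xi)^{N}$. So the kernel consists of the polynomials that vanish when $\xi_{i}=\xi_{j}$, that is, the multiples of the Laughlin factor $\prod_{i<j}(\xi_{i}-\xi_{j})^{2}$. By continuity, for fixed $\ell$ and $k\to\infty$ the lowest $\binom{N-\ell+2}{\ell}$ states form an isolated band converging to this space.

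In particular, let $N=2\ell-2$. For large $k$ the ground state is then a nondegenerate singlet. Writing $p=\sum_{j}\binom Njq_{j}z^{N-j}$, it converges to the catalecticant
\[
\Psi=\det\,(q_{i+j})_{0\le i,j<\ell},
\]
whose polarisation is $\prod_{i<j}(\xi_{i}-\xi_{j})^{2}/\ell!$ by the Vandermonde formula.

\section{Discussion}

We have found how an attractive potential splits the $\binom{N+\ell}{\ell}$ degenerate states of \cite{Rom}. For $k\ge k_{0}$, the $N\ell+1$ states of maximal spin lie lowest. In the semiclassical regime they describe a single bound droplet, free to sit anywhere on the sphere. Indeed, by (\ref{far}) and (\ref{levels}), the probability that two cores are more than $\delta$ apart is at most $C_{\delta}/n$, however large the sphere. The droplet has one shape mode for each $j=2,\dots,N$, and a quantum of this mode lowers the spin by $j$ and costs energy $\varepsilon\Omega_{j}$ to leading order. At fixed $k\ge k_{0}$, the gap stays bounded below as $R\to\infty$.

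These conclusions are not sensitive to operator ordering when $n$ is large. Suppose that $U$ is replaced by $U+f/n$, where $f$ is invariant and uniformly bounded, with bounded gradient on $B_{r_{0}}$. Then $D$ changes by a bounded operator, and the calculation of section 6.1 shows that the levels (\ref{levels}) shift by a common constant. For bounded $R$, this covers the compression of the prequantum operator of $V$, which by Tuynman's formula \cite{Tuy} corresponds to taking $f$ proportional to the laplacian of $U$ on $\M$.

Several questions remain. Our threshold $k_{0}$ is not explicit, and we have not shown that (A) holds at small level. For repelling vortices we have treated only the dissolving limit; elsewhere one would first need the minima of $U$, which are not known in general. Finally, our results concern the quantised moduli space dynamics, and we have not estimated how well this approximates the quantum field theory.

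\end{document}
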